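# Transport in disordered two-dimensional nanoflakes – the activation law of self-consistently screened charge puddles

Claude

*Autonomous unpublished manuscript*

**Abstract**
Activated conduction in monolayer MoS$_2$ has been attributed to percolation between charge puddles, with the barrier height taken from fits. We derive both the barrier and the conductance from the standard Thomas–Fermi model of an electron layer near charged impurities, with no approximation to the nonlinear screening or the current flow. At low density $\bar n$ we prove that the conductance scales as $\bar n^{\alpha+o(1)}$. The exponent is $\alpha=2\Delta/k_BT$ for $k_BT\le\Delta$ and $\alpha=1+(\Delta/k_BT)^2$ for $k_BT\ge\Delta$, where $\Delta$ is the Coulomb disorder energy. In both regimes the percolation barrier controls the conductance.

## 1. Introduction

A monolayer MoS$_2$ flake on an oxide is exposed to the Coulomb potential of trapped charges. Lo *et al.* [1] found that its conductance follows $G=G_b\exp(-E_b/k_BT)$ between 190 and 270 K. They identified $E_b$ with the distance from the Fermi level to the percolation level of a landscape of puddles. Capacitance and Hall measurements also support a percolation picture [2, 3]. The barrier in [1] was a fitted quantity, however. It fell with gate voltage about fifteen times faster than the band density of states predicts, an effect that was ascribed to a density-dependent disorder potential but not calculated.

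Calculating $E_b$ is a problem of nonlinear screening. Gergel' and Suris [4, 5] introduced the energy $\Delta$ and a screening length proportional to $1/\bar n$. Their self-consistent estimate gives an exponential band tail and an activation energy $2\Delta\ln(1/\bar n)$, so the low-temperature formula below should be credited to them as a prediction. The high-temperature formula is what a Gaussian average cut off at their screening length would suggest. Later studies treated screening and percolation numerically, variationally or by scaling arguments [6-8]. Exact transport results concern potentials that are Gaussian by assumption. These include Keller–Dykhne duality [9] and the theorem of Biskup, Ding and Goswami that resistances in a Gaussian free field grow more slowly than any power of the size [10].

The screened potential is not Gaussian. It is a nonlinear, nonlocal function of the impurity charges, and it lacks the symmetry on which duality depends. A small error in a rare region could block the current, so estimates of its variance do not determine $G$. In this paper we bound the screened potential at every point and show that the current can bypass the regions where screening is strong. This gives, to our knowledge, the first proof of the barrier and conductance laws for the self-consistent model. The work is theoretical and reports no measurements or simulations.

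## 2. Model details

We use the geometry of [6, 7]. Electrons of mean density $\bar n$ occupy a periodic square of side $L$ in a medium of dielectric constant $\kappa$. Impurities of mean density $N$ lie in a parallel plane at distance $s$, and their density fluctuations are Gaussian white noise. A distant gate supplies a uniform neutralizing charge.

The band edge is $U=\varphi+\psi$, the sum of the impurity and Hartree potentials. The local density is
$$n=Dk_BT\ln\big(1+e^{(E_F-U)/k_BT}\big),$$
where $D$ is the band density of states. The local conductivity is $e\mu n$, with constant mobility $\mu$.

Contacts are attached to opposite sides of a square of side $L/2$, and $G$ is its linear conductance. The percolation barrier $E_b$ is the minimum, over paths in this square joining the contacts, of the maximum of $U-E_F$ along the path. We define
$$\Delta=\frac{e^2}{\kappa}\sqrt{\pi N},\qquad \nu=\bar ns\sqrt{2\pi/N},\qquad g=\frac{2\pi e^2sD}{\kappa},\qquad G_0=\frac{e\mu\bar n}{\nu}.$$
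Thus $G_0$ is independent of $\bar n$, and a uniform layer would have $G=G_0\nu$.

In the derivations we set $s=k_B=\sqrt2\Delta=G_0=1$ and $m=\nu n/\bar n$. With $\Lambda=(-\nabla^2)^{1/2}$, the model is
$$\Lambda\psi=m-\nu,\qquad m=f(E_F-U),\qquad f(E)=gT\ln(1+e^{E/T}).\tag{1}$$
The impurity potential is $\varphi=k*\xi$ without its zero Fourier mode, where $\xi$ is unit white noise and $k(x)=[2\pi(1+|x|^2)]^{-1/2}$.

Equation (1) has a unique solution. Indeed, $w=\psi-E_F$ minimizes the strictly convex, coercive functional $\int[\frac12w\Lambda w+F(-\varphi-w)+\nu w]$, where $F'=f$. The minimizer is smooth by elliptic regularity.

## 3. Results and discussion

**Theorem.** *Fix $g>0$, $a>1$, $T_{\max}$ and $\varepsilon>0$, and let $L=s\nu^{-a}$. Put*
$$\mathcal E(T)=\begin{cases}2\Delta,&k_BT\le\Delta,\\ k_BT+\Delta^2/k_BT,&k_BT\ge\Delta.\end{cases}\tag{2}$$
*Then both $E_b$ and $k_BT\ln(G_0/G)$ lie within $\varepsilon\Delta\ln(1/\nu)$ of $\mathcal E(T)\ln(1/\nu)$, with a probability that tends to one as $\nu\to0$, uniformly in $0<T\le T_{\max}$.*

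At fixed temperature, therefore, $G=G_0\nu^{\alpha+o(1)}$ with $\alpha=\mathcal E/k_BT$.

To prove this, we sort the impurities by their distance from the point of observation. Define the large parameter $t$ by $\nu=te^{-t}$, so that $t\sim\ln(1/\nu)$. In reduced units, $\mathcal E$ becomes
$$\beta=\gamma+T(1-\gamma^2/2),\qquad\text{where }\gamma=\min(\sqrt2,1/T).$$
We shall use $\beta\gamma=1+\gamma^2/2$ and $\beta\ge\max(\sqrt2,T)$.

Take a smooth radial cutoff $0\le\chi\le1$ that equals 1 for $|x|\le1/2$ and vanishes for $|x|\ge1$. Let $X[r]=(k\,\chi(\cdot/r))*\xi$ be the potential of the impurities within distance $r$. Fix a large integer $M$, and put $h=t/M$ and $r_j=e^{t-jh}$. For $0\le j\le M$, define
$$X_j=X[r_j],\qquad S_j=X_0-X_j,\qquad H_j=-S_j-\beta jh,$$
$$Y=X_0+\max_jH_j=\max_j\,(X_j-\beta jh).\tag{3}$$
The field $Y$ is the Gaussian landscape $X_0$ with its deep wells filled. A well of size $r_j$ is filled to the depth $\beta jh$.

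We write "w.h.p." for a probability tending to one as $\nu\to0$, uniformly in the temperatures involved. The following two statements are proved in the Supporting Information.

**Proposition 1.** *Given $\varepsilon>0$, for all sufficiently large $M$, w.h.p. at every point*
$$X_0+(\beta-\varepsilon)t\ \le\ U-E_F\ \le\ Y+(\beta+\varepsilon)t,$$
*and the right-hand side is nonnegative.*

**Proposition 2.** *Given $\varepsilon>0$, for all sufficiently large $M$ and any $0<\tau\le\beta$, w.h.p. the resistance of the square in either direction is at most $e^{\varepsilon t/\tau}$ for each of the conductivities $e^{-Y/\tau}$ and $e^{X_0/\tau}$.*

**Proof of the theorem.** The function $f$ satisfies
$$f(E)\ge gT\ln2\;e^{E/T}\quad(E\le0),\qquad gE\le f(E)\le\frac{g}{p}\,e^{pE}\quad(0<p\le1/T).\tag{4}$$
By Proposition 1,
$$gT\ln2\;e^{-(\beta+\varepsilon)t/T}e^{-Y/T}\le m\le gT\,e^{-(\beta-\varepsilon)t/T}e^{-X_0/T}.$$
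Conductance increases with the local conductivity. By duality [9], the conductance for $e^{-X_0/T}$ equals the transverse resistance for $e^{X_0/T}$. Proposition 2 with $\tau=T$ therefore gives $|T\ln G+\beta t|\le2\varepsilon t+O(1)$.

For the barrier, fix $\nu$ and let $\tau\to0$. For a continuous landscape $Z$, the resistance $R$ of $e^{-Z/\tau}$ satisfies $\liminf\tau\ln R\ge\min_{\rm paths}\max Z$. To see this, use in Eq. (S4) the indicator of the set where $Z$ exceeds a level just below the min–max value.

The probability bound in Proposition 2 is uniform in $\tau$. By Fatou's lemma, w.h.p. there is a path between the contacts on which $Y\le\varepsilon t$, and a transverse path on which $X_0\ge-\varepsilon t$. The first gives $E_b\le(\beta+2\varepsilon)t$. Every path between the contacts meets the second, so $E_b\ge(\beta-2\varepsilon)t$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

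The theorem makes the interpretation in [1] quantitative. Within this model, $G=G_0\exp(-E_b/k_BT)$ up to a factor $\nu^{o(1)}$ at every fixed temperature, and $E_b$ is the percolation barrier of the actual screened potential. Moreover $\alpha>1$ at every temperature, whereas a uniform layer has $\alpha=1$. The inhomogeneity is therefore visible in the transfer curve itself.

The band density of states does not enter Eq. (2). For $k_BT<\Delta$, the barrier falls on average by $2\Delta$ for each factor of $e$ in density. There is thus no reason for its gate dependence to match the band estimate with which it was compared in [1].

Equation (2) also gives a test with a single parameter. The product $\alpha k_BT$ is constant below $T=\Delta/k_B$, and $(\alpha-1)(k_BT)^2$ is constant above it. Both constants are fixed by $\Delta$, and the branches meet at $\alpha=2$. Such two-branch exponents are familiar for independent particles in logarithmically correlated potentials [10, 11]. There the change would occur at $k_BT=\Delta/\sqrt2$, and Coulomb repulsion moves it to $\Delta$.

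The result has limits. It fixes the leading exponent, and neither the prefactor $G_b$ nor the local derivative $dE_b/d\bar n$. The model is semiclassical, so it omits the tunnelling channel reported in [1] below 190 K. Gaussian disorder presupposes $Ns^2\gg1$, which need not hold for charges at an oxide interface. We therefore claim no numerical fit to that device.

## 4. Conclusion

We have derived the percolation barrier and the conductance of a dilute two-dimensional layer from its self-consistent screening equations. Screening sets the height of the barrier, while the filling of deep wells changes the resistance only by a subpolynomial factor. The conductance is a power of the density, with an explicit exponent that changes form at $k_BT=\Delta$.

# Supporting Information

Constants $c,C$ may depend on $g$, $a$ and $T_{\max}$. They do not depend on $\nu$, $T$ or $M$ unless this is indicated. Periodic functions are regarded as functions on the plane, and $M$ is large enough that $r_{-1}\ll L$.

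## 1. Characterization of the potential

We use two standard Gaussian facts [12].

(G1) Let a smooth centred Gaussian field be defined on a region of diameter at most $e^{Ct}$ in $\mathbb R^2$ or $\mathbb R^4$. If its variance and gradient variance are $O(v)$, then w.h.p. its modulus is $O(\sqrt{vt})$ everywhere. This follows from the Borell inequality on unit cubes and a union bound.

(G2) Let a function of white noise be $\ell$-Lipschitz under $L^2$ shifts, and at most $A$ with probability at least $p>0$. Then it exceeds $A+\ell(C_p+y)$ with probability at most $e^{-y^2/2}$.

Direct integration gives $\operatorname{Var}X[r]=\ln r+O(1)$ and $\operatorname{Var}S_j=jh+O(1)$, with bounded gradient variances. The values of $X[r]$ on sets more than $2r$ apart are independent.

For $|x-y|\le r_{j-2}$, the increment $S_j(x)-S_j(y)$ has variance $O(h)$. This is immediate for $j\le2$. Otherwise $S_j-S_{j-2}$ has variance $2h+O(1)$, and $\nabla S_{j-2}$ has variance $O(r_{j-2}^{-2})$.

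The field $\Lambda(\varphi-X_0)$ is obtained from $\xi$ by the Fourier multiplier $|q|\,[k(1-\chi(\cdot/r_0))]^{\wedge}(q)$. This is bounded for $|q|r_0\le1$, because $\hat k=\sqrt{2\pi}\,e^{-|q|}/|q|$. Integration by parts shows that it decays faster than any power of $|q|r_0$. The field and its gradient therefore have variance $O(r_0^{-2})$.

Put $\omega=C_1t/\sqrt M$ and $b=\nu-\Lambda(\varphi-X_0)$, and recall that $\nu=t/r_0$. For a suitable $C_1$, (G1) gives w.h.p.
$$|X_0|\le Ct,\qquad|X_M|\le\omega,\qquad\nu/2\le b\le2\nu,$$
$$|S_j(x)-S_j(y)|\le\omega\quad\text{for }|x-y|\le r_{j-2}.\tag{S1}$$
We assume these bounds from now on. They imply $Y\ge X_M-\beta t\ge-\omega-\beta t$, which proves the last assertion of Proposition 1.

Define $u$ by $U-E_F=X_0+u$. Equation (1) becomes
$$\Lambda u=m-b,\qquad m=f(-X_0-u).$$
The operator $\Lambda$ obeys the maximum principle: $\Lambda u\ge0$ at a global maximum of $u$. Hence $m\ge\nu/2$ at the maximum of $u$, and $m\le2\nu$ at its minimum. Equation (4) then gives $|u|\le Ct$.

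Let $K_z$ be the kernel of $(\Lambda+1/z)^{-1}$. Its Poisson representation gives
$$K_z(x)=\int_0^\infty\frac{e^{-y/z}\,y\,dy}{2\pi(y^2+|x|^2)^{3/2}}\asymp\frac1{|x|(1+|x|/z)^2},\qquad\int K_z=z.$$
For $v=u-\min u\ge0$, we have
$$K_z*(m+v/z)=v+K_z*b.\tag{S2}$$
Taking $z=r\le r_0$ shows that every disc of radius $r$ satisfies
$$\int_{\rm disc}m\le Ctr.\tag{S3}$$

## 2. Upper bound on the screened potential

Fix any point $x_0$, and put
$$u_*=\beta t+\max_jH_j(x_0)+2\omega+9h/\gamma,\qquad m_*=\min\{m,f(-X_0-u_*)\}.$$
Since $H_0=0$, we have $u_*\ge0$. Let $w=K_z*m_*$, with $z=C_2r_0$. The source $m_*$ is Lipschitz, so $w$ is regular enough for the maximum principle.

We claim that $u\le u_*+w$. At a positive maximum of $u-u_*-w$, we would have $m_*=m$ and $w<u\le Ct$. At that point,
$$0\le\Lambda(u-w)=-b+w/z\le-\nu/2+C\nu/C_2,$$
which is impossible for large $C_2$. It remains to show that $w(x_0)\to0$, uniformly in $x_0$.

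For $|y-x_0|\le r_{j-2}$, Eq. (S1) gives
$$-X_0(y)-u_*\le-X_j(y)-\beta\ln r_j-\omega-9h/\gamma.$$
By Eq. (4), therefore,
$$m_*(y)\le Cr_j^{-\beta\gamma}\,e^{-\gamma X_j(y)}\,e^{-\gamma\omega-9h}.\tag{$*$}$$

For $1\le j\le M$, tile the plane with cells of side $r_j$. The integral of $e^{-\gamma X_j}$ over a cell has mean $O(r_j^{2+\gamma^2/2})=O(r_j^{1+\beta\gamma})$. Call a cell *heavy* if this integral exceeds $r_j^{1+\beta\gamma}e^{5h}$. By Markov's inequality, this has probability $O(e^{-5h})$.

The cells fall into 16 classes, within each of which they are independent. A square of side $4r_{j-2}$ meets $O(e^{4h})$ cells. The probability that $p$ of them in one class are heavy is at most $(Ce^{-h})^p$. Take $p=\lceil3aM\rceil$ and sum over $O(e^{2at})$ positions. Then w.h.p. every disc of radius $r_{j-2}$ meets at most $C_M$ heavy cells.

We now split the integral $w(x_0)$ into three kinds of region.

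i) In the annulus $r_{j-1}\le|y-x_0|\le r_{j-2}$, we have $K_z\le C/r_{j-1}$. By ($*$), a cell that is not heavy contributes at most $Cr_je^{-4h}/r_{j-1}$. By Eq. (S3), a heavy cell contributes at most $Ctr_j/r_{j-1}$. The whole annulus contributes $O(C_Mte^{-h})$.

ii) For $|y-x_0|\le r_{M-1}=e^h$, use ($*$) with $j=M$ and $|X_M|\le\omega$. The contribution is $O(e^{-8h})$.

iii) For $|y-x_0|\ge r_{-1}$, we have $K_z\le Cr_0^2/|y-x_0|^3$. By Eq. (S3), a disc of radius $r\ge r_0$ holds charge $O(tr^2/r_0)$. Summing over dyadic annuli gives $O(te^{-h})$.

All these terms tend to zero. Thus
$$u(x_0)\le\beta t+\max_jH_j(x_0)+Ct/\sqrt M,$$
which is the upper bound in Proposition 1.

## 3. Lower bound on the screened potential

We first show that every region of size $z=1/\nu$ contains deep wells with large total capacitance.

**Lemma 1.** *Let $0<\lambda\le\sqrt2$, and fix a small $\delta>0$. W.h.p. every disc of radius $z$ carries a probability measure $\eta$ such that*

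*(a) $\int d\eta(y)/|x-y|\le C/z$ for all $x$;*

*(b) $-X_0\ge(\lambda-C\sqrt\delta)t$ on its support;*

*(c) its density is at most $z^{-2}e^{(\lambda^2/2+\delta)t}$.*

*Proof.* We use the truncated second-moment method for thick points, as in [13]. Put $t'=(1-\delta)t$, $r=e^{t'}$, $X=X[r]$ and $y_0=t^{2/3}$. By (G1), w.h.p. $|X_0-X|\le C\sqrt\delta\,t$ everywhere.

For integers $0\le i\le t'$, let $V_i=X-X[re^{-i}]$. Define
$$Z=e^{-\lambda X-\lambda^2\operatorname{Var}X/2}\;\mathbf 1\{|X+\lambda t'|\le y_0\text{ and }V_i\ge-\lambda i-y_0\text{ for all }i\}.$$
The exponential weight shifts the means of $X$ and $V_i$ to $-\lambda t'+O(1)$ and $-\lambda i+O(1)$. Their variances are $O(t)$, so $\mathbb EZ\ge1/2$ for large $t$.

Let $x,y$ lie in one square cell of side $r$, and choose $i$ with $1+|x-y|\asymp re^{-i}$. The covariances of $X(y)$ with $X(x)$ and with $V_i(x)$ are both $i+O(1)$. The product of the two exponential weights therefore has mean $O(e^{\lambda^2i})$, and it shifts the mean of $V_i(x)$ to $-2\lambda i+O(1)$. Chernoff's bound with parameter $\lambda$ gives
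$$\mathbb EZ(x)Z(y)\le Ce^{\lambda^2i/2+\lambda y_0}\le Ce^{2y_0}\frac r{1+|x-y|}.$$
Integrating over the cell, we obtain
$$\mathbb E\Big(\int Z\Big)^2\le Cr^4e^{2y_0},\qquad\mathbb E\iint\frac{Z(x)Z(y)}{|x-y|}\le r^3e^{3y_0}.$$

Call the cell *successful* if $\int Z\ge r^2/4$ and the double integral is at most $r^3e^{6y_0}$. By the Paley–Zygmund and Markov inequalities, this has probability at least $e^{-3y_0}$. In a successful cell, the normalized measure $Z\,dx/\!\int Z$ has Coulomb energy at most $16e^{6y_0}/r$ and density at most $Cr^{-2}e^{\lambda^2t/2+2y_0}$.

Tile the plane with boxes of side $\ell=re^{\delta t/4}$. Each contains $ce^{\delta t/2}$ independent cells, so w.h.p. every box in a period contains a successful cell. In the given disc, choose $J\asymp(z/\ell)^2$ boxes on a grid, at mutual distances of at least $\ell$. Average the measures of one successful cell from each.

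The resulting energy is at most $16e^{6y_0}/(Jr)+C/z\le C/z$, because $Jr\asymp ze^{\delta t/2}/t$. Property (b) holds by construction. Property (c) holds, with room for a constant factor, because $Jr^2\asymp z^2e^{-\delta t/2}$.

Finally, restrict this measure to the closed set on which its potential is at most twice its energy, and renormalize. This set has mass at least $1/2$. If $x'$ is its nearest point to $x$, then $|x'-y|\le2|x-y|$ for all $y$ in the set. This proves (a). ∎

Let $x_0$ be a minimum of $u$. Equation (S2) with $z=1/\nu$ gives
$$K_z*(m+\nu v)(x_0)\le2.$$
In particular, the disc of radius $z$ about $x_0$ holds charge at most $Cz$.

Apply Lemma 1 to this disc with $\lambda=(1-\theta)\gamma$, where $\theta$ is small and $\delta<\theta/2$. Property (a) and the form of $K_z$ imply $K_z*\eta\le CK_z(\cdot-x_0)$. Since $v\le K_z*(m+\nu v)$, it follows that $\int v\,d\eta\le C$.

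Thus $v\le2C$ on a set of $\eta$-measure at least $1/2$. By (c), this set has area at least $\frac12z^2e^{-(\lambda^2/2+\delta)t}$. By (b), on it we have $m\ge f(E)$, where
$$E=(\lambda-C\sqrt\delta)t-u(x_0)-2C.$$
Comparison with the total charge in the disc yields
$$f(E)\le Ct\,e^{-(1-\lambda^2/2-\delta)t}.$$
The right-hand side tends to zero, since $1-\lambda^2/2\ge\theta$. Equation (4) gives first $E\le1$, and then $f(E)\ge gT\ln2\;e^{(E-1)/T}$. Therefore
$$u(x_0)\ge[\lambda+T(1-\lambda^2/2)-C\sqrt\delta\,]\,t-C\ln t\ge(\beta-\sqrt2\,\theta-C\sqrt\delta)\,t-C\ln t.$$
Choosing $\theta$ and $\delta$ small completes the proof of Proposition 1.

## 4. Resistance of the Gaussian landscape

For a continuous conductivity $\sigma>0$ and a family $\Gamma$ of paths, the extremal length is
$$R(\Gamma)=\sup_{\rho\ge0}\frac{\big(\inf_{P\in\Gamma}\int_P\rho\,ds\big)^2}{\int\sigma\rho^2}.\tag{S4}$$
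We use the following standard properties [9, 14].

- For the paths joining two opposite arcs of a quadrilateral, $R$ is the electrical resistance. Its product with the transverse resistance for $1/\sigma$ is one.
- $R$ is conformally invariant, and does not increase when paths are replaced by subpaths.
- $1/R$ is subadditive under unions of families.

We call $\int_P\rho\,ds$ the $\rho$-length of $P$. Infima are treated as attained, which costs an arbitrarily small error.

The next lemma is a continuum counterpart of the estimate in [10]. As there, it combines duality with concentration. The conformal step is borrowed from [15].

**Lemma 2.** *Fix $A_1,A_2,\varepsilon>0$. For the conductivity $e^{-X[r]/\tau}$, a given $A_1r\times A_2r$ rectangle w.h.p. has lengthwise resistance at most $e^{\varepsilon t/\tau}$, uniformly in $1\le r\le r_0$.*

*Proof.* Divide the boundary of a disc of radius $r$ into four equal arcs. The law of $X[r]$ is invariant under rotation and change of sign. By duality, the resistance between two opposite arcs is at most one with probability at least $1/2$.

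Cut each of these two arcs into $K$ equal pieces. By subadditivity, some fixed pair of pieces has resistance at most $K^2$ with probability at least $1/(2K^2)$. Let $p_1,p_2$ be their midpoints. The map
$$x\mapsto\frac{A_2r}\pi\log\frac{x-p_1}{x-p_2}$$
sends the disc to a strip of width $A_2r$. For a large fixed $K$, it sends the two pieces beyond opposite ends of an $A_1r\times A_2r$ rectangle $B$ in this strip. Let $\Phi$ be the inverse map. Then $B$ has resistance at most $K^2$ in the landscape $X[r]\circ\Phi$, with probability at least $1/(2K^2)$.

On a $cr$-neighbourhood of $B$, the map $\Phi$ is conformal and bi-Lipschitz, with $|\Phi''|\le C/r$. Here constants depend on $A_1$ and $A_2$. On that neighbourhood, $\xi'(y)=|\Phi'(y)|\,\xi(\Phi(y))$ is again white noise. Extend it independently outside, and let $X'$ be the corresponding copy of $X[r]$. For $x\in B$ and $y$ in the neighbourhood, Taylor expansion gives
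$$|\Phi'(y)|\,k(\Phi(x)-\Phi(y))-k(x-y)=O\big((1+|x-y|)^{-3}+r^{-1}\big).$$
The cutoffs and the noise outside the neighbourhood contribute kernels of size $O(1/r)$ on areas $O(r^2)$. Hence $X[r]\circ\Phi-X'$ has bounded variance, and its gradient variance is also bounded. By (G1), it is w.h.p. $O(\sqrt t)$ throughout $B$.

The quantity $\tau\ln R$ changes by at most the supremum norm of a change in the landscape. For $X'$, it is therefore $O(\sqrt t)$ with probability at least $1/(4K^2)$. It is also $\sqrt{t+C}$-Lipschitz in the noise, so (G2) proves the lemma. ∎

**Lemma 3.** *Let $1\le r\le r_0$, and let $\sigma$ be stationary and determined at each point by the noise within distance $r$. Suppose a given $3r\times r$ rectangle of either orientation w.h.p. has lengthwise resistance at most $R_*$. Then w.h.p. all axis-parallel rectangles in a period, with sides between $t^3r$ and $L$ and aspect ratio at most 3, have resistance at most $Ct^4R_*$.*

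*Proof.* Cover each bond of a square grid of spacing $2r$ with a centred $3r\times r$ rectangle. Call a site *good* if its four rectangles satisfy the assumed bound. Bad sites have vanishing probability and bounded range of dependence.

By the Peierls count, a self-avoiding chain of $\lfloor t^2\rfloor$ bad sites, with diagonal steps allowed, starts at a given site with probability at most $e^{-t^2}$. A union bound shows that w.h.p. there is no such chain. Every strip of $\lceil t^2\rceil$ rows is then crossed lengthwise by a chain of good sites. The crossings of their rectangles form a connected set, since horizontal and vertical crossings meet at each site.

Now let $\rho$ be supported in a rectangle with sides of order $\ell$. Among the $c\ell/(t^2r)$ disjoint strips that it contains, choose the one with the smallest integral of $\sigma\rho^2$. Its chain uses $O(t^2\ell/r)$ small rectangles, with bounded overlap. Cauchy–Schwarz gives a crossing whose squared $\rho$-length is at most
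$$CR_*\,\frac{t^2\ell}r\cdot\frac{t^2r}\ell\int\sigma\rho^2.\qquad∎$$

Since $-X_0$ has the same law as $X_0$, Lemmas 2 and 3 prove Proposition 2 for $e^{X_0/\tau}$.

## 5. Bypassing the filled wells

The field $Y$ is determined by the noise within distance $r_0$. By Lemma 3, it suffices to bound the resistance of one $3r_0\times r_0$ rectangle $B$ for the conductivity $e^{-Y/\tau}$.

Put $\ell_j=t^3r_j$ and $R_*=e^{\varepsilon t/\tau}$. By Lemmas 2 and 3, w.h.p. the following resistances are at most $R_*$:

- that of the $5r_0\times r_0/2$ rectangle concentric with $B$, for $e^{-X_0/\tau}$;
- that of every $3\ell_j\times\ell_j$ rectangle near $B$, for $e^{-X_j/\tau}$ and $1\le j\le M$.

For each $j\ge1$, tile the plane with closed cells of side $\ell_j$. Call a cell meeting $B$ *deep* if it contains a point at which $H_j\ge H_i$ for every $i<j$.

At the centre of a deep cell, Eq. (S1) gives $-S_j\ge\sqrt2\,jh-\omega$. By Chernoff's bound with parameter $\sqrt2$, this inequality has probability at most $Ce^{-jh+\sqrt2\omega}$. Only $O(e^{2jh})$ cells meet $B$. By Markov's inequality, the number $\mathcal N_j$ of deep cells therefore w.h.p. satisfies
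$$\mathcal N_j\le e^{jh+2\omega}.\tag{S5}$$

Define
$$\Omega_j=\{\max_iH_i\le H_j+2\omega\}=\{Y\le X_j-\beta jh+2\omega\}.$$
Suppose a point of $B$ lies in no deep cell of level greater than $j$. Then the maximum of $H_i$ at that point is attained at some $i\le j$. For $j=0$, the point thus belongs to $\Omega_0$. For $j\ge1$, it belongs to $\Omega_j$ if it also lies in the $3\times3$ block of cells around a deep cell of level $j$. This is because each $H_i$ with $i\le j$ varies by at most $\omega$ on that block.

Let $\rho\ge0$ be supported in $B$, and put $I=\int e^{-Y/\tau}\rho^2$ and $\rho_j=\rho\mathbf 1_{\Omega_j}$. Then
$$\int e^{-X_j/\tau}\rho_j^2\le e^{(2\omega-\beta jh)/\tau}I.$$
We can therefore choose a crossing $P_0$ of the $5r_0\times r_0/2$ rectangle whose squared $\rho_0$-length is at most $R_*e^{2\omega/\tau}I$.

Around each deep cell of level $j$, take the four $3\ell_j\times\ell_j$ rectangles that form a ring. In each, choose a lengthwise crossing of least $\rho_j$-length. These four crossings form a connected circuit that surrounds the cell.

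The rings of one level have bounded overlap. By Cauchy–Schwarz and Eq. (S5), the square of the total $\rho_j$-length of all circuits of level $j$ is at most
$$C\mathcal N_jR_*\,e^{(2\omega-\beta jh)/\tau}I\le CR_*\,e^{2\omega+2\omega/\tau}I.$$
The last step uses $\beta\ge\tau$: the high conductivity near the filled wells compensates for their number.

We now construct $P_j$ from $P_{j-1}$, for $j=1,\dots,M$. Take in turn each deep cell of level $j$ that meets what remains of $P_{j-1}$. Replace the part of the path between its first and last contacts with the surrounding circuit by a path within that circuit. The endpoints lie far outside $B$, and hence outside every circuit. After all these replacements, the surviving parts of $P_{j-1}$ avoid the deep cells of level $j$.

Each $P_j$ lies within $3\ell_j$ of $P_{j-1}$, and $\sum_j\ell_j\ll r_0$. After erasing loops, $P_M$ therefore contains a lengthwise crossing of $B$. The parts of this crossing introduced at level $j$ avoid all deep cells of higher level. They lie in $\Omega_j$, where $\rho=\rho_j$.

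Adding the $M+1$ length bounds and using Eq. (S4), we obtain
$$\tau\ln R(B)\le\varepsilon t+2(1+\tau)\omega+\tau\ln(CM^2).$$
Since $\omega=C_1t/\sqrt M$ and $\tau\le\beta\le C$, the right-hand side is at most $2\varepsilon t$ for large $M$ and small $\nu$. Lemma 3 extends the bound to the whole square at an additional cost of $O(\ln t)$. As $\varepsilon$ is arbitrary, this proves Proposition 2. ∎
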